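# One point suffices: short proofs of the Araújo–Wehrung theorems on dual embeddings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Araújo and Wehrung proved that the full transformation monoid of a set $\Omega$ with at least two elements embeds in the dual of that of a set $\Gamma$ if and only if $|\Gamma|\ge 2^{|\Omega|}$. We prove this at full strength, for finite and infinite sets alike, from one identity applied at one point of $\Gamma$. The same device gives short proofs of their theorems on vector spaces, free algebras and free modules. We also answer two problems from their paper.

## 1. Introduction

Maps are composed from right to left. Write $\operatorname{Self}\Omega$ for the monoid of all maps $\Omega\to\Omega$, and $\operatorname{Self}_{\le2}\Omega$ for the subsemigroup of maps with at most two values. The *dual* $S^{\mathrm{op}}$ of a semigroup $S$ is $S$ with its multiplication reversed. The main theorem of Araújo and Wehrung is the following.

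**Theorem 1** ([AW, Theorem 3.1 and Corollary 3.8]). *For sets $\Omega,\Gamma$ with $|\Omega|\ge2$, the following are equivalent.*

1. *$\operatorname{Self}_{\le2}\Omega$ embeds in $(\operatorname{Self}\Gamma)^{\mathrm{op}}$ as a semigroup.*
2. *$\operatorname{Self}\Omega$ embeds in $(\operatorname{Self}\Gamma)^{\mathrm{op}}$ as a monoid.*
3. *$|\Gamma|\ge 2^{|\Omega|}$.*

It answered questions of Bergman and Schein. Its substance is the implication (1)⇒(3).

### Previous proofs

The proof in [AW] takes six lemmas. It converts kernels of maps on $\Omega$ into ranges of maps on $\Gamma$, and shows that the ranges attached to two-block partitions meet pairwise in a common core. It then shows that the core has at least two points and that each range has at least two further points. A count finishes the argument.

Margolis and Steinberg [MS, Theorem 3.2] later proved the finite case for the whole monoid: for $|\Omega|=n\ge 2$, the least degree of a faithful action of $(\operatorname{Self}\Omega)^{\mathrm{op}}$ is $2^n$. That statement covers neither infinite sets nor the subsemigroup $\operatorname{Self}_{\le2}\Omega$. The only proof of the full theorem that I know is the one in [AW].

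The paper [AW] also proves a sharp analogue for vector spaces, and non-embedding theorems for free algebras and free modules. The results on vector spaces and modules are obtained by passing from semigroup embeddings to semilattice embeddings, and from those to independent sets.

### What is new

- **Theorem 1** is proved by writing down an injection $\{0,1\}^\Omega\to\Gamma$ (Section 2). The proof has no lemmas or case distinctions, and uses no kernels, ranges or congruences. It uses faithfulness for only one pair of elements.
- **The theorems on vector spaces and modules** are proved by writing down an independent set in the same way (Sections 3 and 4). The passage through semilattices disappears. The hypothesis is also weaker: maps of rank at most one suffice, where [AW] uses all maps of finite rank.
- **Problems 2 and 3 of [AW]** are answered, positively and negatively respectively (Section 5). I know of no earlier solutions. The first answer comes from a short new proof that the bound for free algebras is optimal.

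Only elementary linear algebra and cardinal arithmetic, with the axiom of choice, are assumed.

### Sources of the ideas

Telling states apart by their response to a further input is the Myhill–Nerode method of automata theory. The connection between the finite case and reversal of regular languages is pointed out in [MS]. The special role of constant maps goes back to Mal'cev's description of the congruences of $\operatorname{Self}\Omega$ [M]. As I recall it, the argument of [MS] also exploits this role, in the language of congruences. I have not compared the two arguments line by line, and I claim no priority for the idea of separating two constants in the finite case. Other borrowed steps are credited where they occur.

### Notation for actions

Given an embedding $\varepsilon\colon S\to(\operatorname{Self}\Gamma)^{\mathrm{op}}$, write $x\cdot s=\varepsilon(s)(x)$. Then
$$(x\cdot s)\cdot t=x\cdot(st),$$
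and for any $s\ne t$ there is an $x$ with $x\cdot s\ne x\cdot t$.

## 2. Proof of Theorem 1

**(1)⇒(3).** Call two of the points of $\Omega$ by the names $0$ and $1$, and let $c_p$ be the constant map with value $p$. Choose $x\in\Gamma$ with $x\cdot c_0\ne x\cdot c_1$. For every $f\colon\Omega\to\{0,1\}$ and every $p\in\Omega$ we have $fc_p=c_{f(p)}$, and so
$$\boxed{(x\cdot f)\cdot c_p=x\cdot c_{f(p)}.}$$
Thus the point $x\cdot f$ determines $f(p)$ for every $p$. Hence $f\mapsto x\cdot f$ is an injection $\{0,1\}^\Omega\to\Gamma$.

**(3)⇒(2).** This is the usual action on the power set. Identify $\{0,1\}^\Omega$ with a subset of $\Gamma$. Let $s\in\operatorname{Self}\Omega$ act on this subset by $f\cdot s=fs$, and fix all other points of $\Gamma$. This is a monoid action. It is faithful because maps to $\{0,1\}$ separate the points of $\Omega$.

**(2)⇒(1).** Restrict the embedding. ∎

The monoid $\operatorname{PSelf}\Omega$ of partial maps embeds in $\operatorname{Self}(\Omega\sqcup\{\infty\})$: fix $\infty$, and use it as the value wherever a map is undefined. Since $|\Omega|+1<2^{|\Omega|}$ for $|\Omega|\ge2$, it follows that $\operatorname{Self}\Omega$ does not embed in $(\operatorname{PSelf}\Omega)^{\mathrm{op}}$. This is [AW, Corollary 3.9].

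The proof of the main theorem is now complete. The remaining sections treat the companion theorems of [AW].

## 3. Vector spaces

An *algebra* is a set with finitary operations. A family in an algebra is *independent* if no member lies in the subalgebra generated by the others. This is called C-independence in [AW]. It suffices to check it on finite subfamilies, and in a vector space it is linear independence.

Let $V$ be a right vector space over a division ring $K$. Its dual $V^*$ is a left vector space. We use the following elementary fact.

> $(*)$ If $\ell_0,\dots,\ell_n\in V^*$ are linearly independent, then some $v\in V$ has $\ell_0(v)=1$ and $\ell_1(v)=\dots=\ell_n(v)=0$.

Indeed, the map $(\ell_0,\dots,\ell_n)\colon V\to K^{n+1}$ is onto. Otherwise a nonzero functional would vanish on its image, giving a linear relation among the $\ell_i$.

Let $\operatorname{End}_{\le1}V$ be the semigroup of linear maps $V\to V$ of rank at most one. Write $v\otimes\ell$ for the map $z\mapsto v\,\ell(z)$.

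**Theorem 2.** *Let $V\ne0$ and let $B$ be any algebra. If $\operatorname{End}_{\le1}V$ embeds in $(\operatorname{End}B)^{\mathrm{op}}$ as a semigroup, then $B$ has an independent subset of cardinality $\dim V^*$.*

*Proof.* Fix nonzero $u\in V$ and $\lambda\in V^*$. Choose $x\in B$ with $x\cdot(u\otimes\lambda)\ne x\cdot 0$, where $0$ is the zero map. For $\ell$ in a basis $L$ of $V^*$, put $x_\ell=x\cdot(u\otimes\ell)$. Then, for all $v\in V$,
$$x_\ell\cdot(v\otimes\lambda)=x\cdot\bigl(u\,\ell(v)\otimes\lambda\bigr),\qquad x_\ell\cdot0=x\cdot0 .$$
Given distinct $\ell_0,\dots,\ell_n\in L$, take $v$ as in $(*)$. The endomorphisms of $B$ given by $v\otimes\lambda$ and by $0$ agree at $x_{\ell_1},\dots,x_{\ell_n}$, hence on the subalgebra these generate. They disagree at $x_{\ell_0}$. So $(x_\ell)_{\ell\in L}$ is independent. ∎

The value of $\dim V^*$ is given by the classical Erdős–Kaplansky theorem, which [AW] quotes from Baer [B, Section II.2]. For completeness we include the standard proof.

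**Lemma 3.** *If $V$ is infinite-dimensional, then $\dim V^*=|K|^{\dim V}$.*

*Proof.* Identify $V^*$ with $K^I$, where $I$ is a basis of $V$. A basis $L$ of $K^I$ is infinite, so $|K^I|=\max(|K|,|L|)$. It therefore suffices to show that $|K|\le|L|$.

Fix distinct $i_0,i_1,\ldots\in I$. The elements $\ell(i_n)$, for $\ell\in L$ and $n\ge0$, generate a division subring $D$ of $K$ with $|D|\le|L|$. If $|K|>|L|$, then $K$ is infinite-dimensional as a right $D$-space. So some $f\in K^I$ has values $f(i_0),f(i_1),\dots$ that are right linearly independent over $D$. But $f=a_1\ell_1+\dots+a_m\ell_m$ for some $a_j\in K$ and $\ell_j\in L$. All these values then lie in $a_1D+\dots+a_mD$, a contradiction. ∎

Let $\operatorname{Sub}W$ be the set of subspaces of $W$, and $\operatorname{Sub}^{\mathrm{fin}}V$ the set of subspaces of $V$ of finite codimension.

**Corollary 4** (cf. [AW, Theorems 4.4 and 5.1]). *Let $V$ be infinite-dimensional over $K$, and let $W$ be a vector space over any division ring. Suppose that either*

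- *(a) $\operatorname{End}_{\le1}V$ embeds in $(\operatorname{End}W)^{\mathrm{op}}$ as a semigroup, or*
- *(b) $(\operatorname{Sub}^{\mathrm{fin}}V,+)$ embeds in $(\operatorname{Sub}W,\cap)$.*

*Then $\dim W\ge|K|^{\dim V}$. In particular, neither embedding exists for $W=V$.*

*Proof.* By Lemma 3 we need only show that $\dim W\ge\dim V^*$. In case (a) this is Theorem 2.

In case (b) we condense the argument of [AW, Section 4]. The embedding $\mu$ is injective and reverses inclusions. So for each $\ell$ in a basis $L$ of $V^*$ we can choose $w_\ell\in\mu(\ker\ell)\setminus\mu(V)$. Given distinct $\ell_0,\dots,\ell_n\in L$, let $N$ be the common kernel of $\ell_1,\dots,\ell_n$. By $(*)$ we have $\ker\ell_0+N=V$, so $\mu(\ker\ell_0)\cap\mu(N)=\mu(V)$. Hence the subspace $\mu(N)$ contains $w_{\ell_1},\dots,w_{\ell_n}$ but not $w_{\ell_0}$. So $(w_\ell)_{\ell\in L}$ is independent. ∎

As noted in [AW], the space $W=V^*$ attains the bound, by transposition in (a) and by annihilators in (b).

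## 4. Free algebras and modules

**Corollary 5.** *Let $\Omega$ be infinite and let $B$ be an algebra. If $\operatorname{Self}_{\le2}\Omega$ embeds in $(\operatorname{End}B)^{\mathrm{op}}$, then $B$ has an independent subset of cardinality $2^{|\Omega|}$.*

*Proof.* As in [AW, Corollary 5.6], give $\Omega$ the structure of an $\mathbb F_2$-vector space of dimension $|\Omega|$. A linear map of rank at most one then has at most two values. Apply Theorem 2 and Lemma 3. ∎

If an algebra $A$ is generated by a set $\Omega$ all of whose self-maps extend to endomorphisms, then $\operatorname{Self}\Omega$ embeds in $\operatorname{End}A$. So if $\Omega$ is infinite and $\operatorname{End}A$ embeds in $(\operatorname{End}B)^{\mathrm{op}}$, then $B$ has $2^{|\Omega|}$ independent elements. This gives the theorem on SC-ranked algebras, [AW, Theorem 8.5].

**Corollary 6** (cf. [AW, Theorem 6.1 and Corollary 10.7]). *Let $F$ be the free algebra on a set $\Omega$ of infinite cardinality $\kappa$ in a nontrivial variety. Then $\operatorname{End}F$ does not embed in its dual in either of the following cases:*

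- *(a) $F$ has fewer than $2^\kappa$ operations;*
- *(b) $F$ is a free left module over a nonzero ring $R$ that has no strictly increasing chain of left ideals of length $\kappa^+$.*

*In particular, (b) applies to every nonzero left $\aleph_1$-noetherian ring.*

*Proof.* Suppose there is such an embedding. Then $\operatorname{Self}\Omega$ embeds in $(\operatorname{End}F)^{\mathrm{op}}$.

(a) Counting terms gives $|F|<2^\kappa$, contrary to Theorem 1.

(b) By Corollary 5, $F$ has $2^\kappa$ independent elements. It is the union of the $\kappa$ submodules generated by finite subsets of $\Omega$. One of these, a copy of $R^n$, therefore contains $\kappa^+$ independent elements. Well-ordering them and taking spans of initial segments gives a strictly increasing chain $(N_\xi)_{\xi<\kappa^+}$ of submodules of $R^n$.

For $1\le i\le n$, consider the left ideals
$$I_{\xi,i}=\{r_i:(r_1,\dots,r_i,0,\dots,0)\in N_\xi\}.$$
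Since $\kappa^+$ is regular, the hypothesis on $R$ makes these $n$ increasing chains eventually constant. But two nested submodules with the same $n$ ideals are equal, as one sees by clearing coordinates from last to first. This is a contradiction. ∎

## 5. Sharpness, and two problems of Araújo and Wehrung

In [AW, Theorem 6.2], the bound in Corollary 6(a) is shown to be optimal using acts over the monoid of binary relations on $\Omega$. Problem 2 of [AW] asks whether the endomorphism monoid of a free *module* of infinite rank can embed in its dual. A shift argument, in the style of the Eilenberg swindle, gives optimality with a different monoid and also answers the problem.

**Theorem 7.** *Let $\Omega$ have infinite cardinality $\kappa$. There is a monoid (respectively, a unital ring) $A$ of cardinality $2^\kappa$ such that the endomorphism monoid of the free left $A$-act (respectively, $A$-module) on $\Omega$ embeds in its dual.*

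*Proof.* We treat both cases together. For a monoid or ring $A$, let $F(A)$ be the free act $A\times\Omega$ or the free module $A^{(\Omega)}$. Let $E(A)$ be its endomorphism monoid or ring. We need two observations.

First, $A$ embeds in $E(A)^{\mathrm{op}}$. Send $a$ to the endomorphism $\rho_a$ with $\rho_a(p)=ap$ for all generators $p$. Then $\rho_a\rho_b=\rho_{ba}$.

Second, $E(\prod_nA_n)$ embeds in $\prod_nE(A_n)$. To obtain the $n$th component, apply the $n$th projection to the coefficients in the images of the generators. This respects composition, because the coefficients of a composite are products, or finite sums of products, of the original coefficients. The components together determine the endomorphism.

Now let $A_0=\mathbb F_2$, viewed as a multiplicative monoid or as a ring. Put $A_{n+1}=E(A_n)$ and $A=\prod_{n\ge0}A_n$. We obtain monoid embeddings
$$E(A)\hookrightarrow\prod_{n\ge0}E(A_n)=\prod_{n\ge1}A_n\hookrightarrow A\hookrightarrow E(A)^{\mathrm{op}},$$
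where the middle one inserts $1$ in coordinate $0$. By induction, $|A_{n+1}|=|F(A_n)|^\kappa=2^\kappa$ for all $n$. Hence $|A|=2^\kappa$. ∎

Problem 3 of [AW] asks whether, in some nontrivial variety, the endomorphism monoid of the free algebra of countably infinite rank is *isomorphic* to its dual. A diagonal argument shows that this fails at every infinite rank.

**Theorem 8.** *If $F$ is free on an infinite set $\Omega$ in a nontrivial variety, then $\operatorname{End}F$ is not isomorphic to its dual.*

*Proof.* Let $J$ range over the finite subsets of $\Omega$, so that $F$ is the directed union of the subalgebras $\langle J\rangle$. No $\langle J\rangle$ equals $F$, since distinct endomorphisms can agree on $J$. Thus $F$ is not finitely generated.

Partition $\Omega$ into sets $\Omega_J$, each of cardinality $|\Omega|$. Choose endomorphisms $u_J$ that map $\Omega$ bijectively onto $\Omega_J$. By freeness, for every family $(g_J)$ in $\operatorname{End}F$ there is an endomorphism $f$ with $fu_J=g_J$ for all $J$.

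Suppose that $\operatorname{End}F$ has an anti-automorphism, and let $\pi_J$ be the image of $u_J$. Then for every family $(g_J)$ there is an endomorphism $f$ with $\pi_Jf=g_J$ for all $J$.

Fix $p\in\Omega$. Each $\pi_J(\langle J\rangle)$ is finitely generated, so we can choose $g_J$ with $g_J(p)\notin\pi_J(\langle J\rangle)$. The corresponding $f$ then satisfies $f(p)\notin\langle J\rangle$ for every $J$, which is impossible. ∎
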